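\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand\X{\mathfrak{X}}
\newcommand\m{\mathfrak{m}}
\newcommand\h{\mathfrak{h}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\bG{\mathbb{G}}
\newcommand\ten{\otimes}
\newcommand\gr{\mathrm{gr}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\hHom{\widehat{\mathrm{Hom}}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\QCoh{\mathrm{QCoh}}
\newcommand\Perf{\mathrm{Perf}}
\newcommand\Crys{\mathrm{Crys}}
\newcommand\Tw{\mathrm{Tw}}
\newcommand\Def{\mathrm{Def}}
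\newcommand\Defa{\mathrm{Def}^{\mathrm{alg}}}
\newcommand\CC{\mathrm{CC}}
\newcommand\Pol{\mathrm{Pol}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Tot{\mathrm{Tot}}
\newcommand\MC{\mathrm{MC}}
\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\PrL{\mathrm{Pr}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We show that derived Artin stacks can be quantised without curvature. Every $0$-shifted Poisson structure on a derived Artin $N$-stack with perfect cotangent complex is quantised by a genuine deformation of the $\infty$-category of quasi-coherent complexes. This strengthens a theorem of Pridham, which gives a curved $A_\infty$ deformation of the category of perfect complexes; we show by example that curvature cannot be avoided on that smaller category. For $n\ge 1$, we obtain genuine $E_n$-monoidal deformations from all $n$-shifted Poisson structures. For finitely presented $1$-stacks with affine diagonal and bounded structure sheaf, we also prove that polyvectors classify all algebroid deformations.
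\end{abstract}

\title{Uncurved quantisation of derived Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A stack usually has too few functions to determine it, so the object to deform when quantising a stack is its category of sheaves. To\"en proposed in \cite{To} that for $n \ge 0$, an $n$-shifted Poisson structure on a derived Artin stack $\X$ should be quantised by an $E_n$-monoidal deformation of $\QCoh(\X)$. The natural meaning of a deformation over $\Lambda=k[\hbar]/\hbar^{\ell}$ is a $\Lambda$-linear category $\cB$ with an equivalence $\cB\ten_{\Lambda}k\simeq \QCoh(\X)$. Formality theorems produce something weaker, namely a Maurer--Cartan element in a Hochschild complex. Its component of arity zero, the curvature, obstructs the lifting of objects, and in general no deformed category realises it \cite{KL}.

For smooth varieties the difficulty does not arise, because the quantisations of \cite{Ko,Ye,VdB} are locally given by ordinary algebras. For derived Artin stacks and $n\ge 1$, a category of perfect modules over a quantised algebra is constructed in \cite[\S 3.5]{CPTVV}, with no claim that its objects suffice to recover $\Perf(\X)$ at $\hbar=0$. The case $n=0$ was treated by Pridham, for symplectic structures in \cite{P3} and for all Poisson structures on stacks with perfect cotangent complex in \cite{P4}. The outcome there is a curved $A_\infty$ deformation of $\Perf(\X)$.

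Curvature can be removed from a formal deformation when the category has compact generators with suitably bounded Ext groups \cite{LV,BKP}, \cite[\S 16.6]{SAG}. Chen \cite{Ch} has a monoidal result of this kind which applies to $BG$ for $G$ reductive. General Artin stacks have no such generators. Deformations of categories with $t$-structures are related to Hochschild cohomology in \cite{GLV,GLSV,Iw}, but to use those results one must already have a Maurer--Cartan element for the large category. We prove:

\begin{theorem*}[\ref{maincor}, \ref{posthm}]
Let $\X$ be a derived Artin $N$-stack over a connective $\mathbb{Q}$-CDGA $R$, and let $\pi$ be an $n$-shifted Poisson structure on $\X$ with $n\ge 0$. If $n=0$, assume that $\X$ has perfect cotangent complex. Then $\pi$ is quantised by presentable stable $R[\hbar]/\hbar^{\ell}$-linear $\infty$-categories $\QCoh_{\pi}(\X)_{\ell}$, compatible under base change in $\ell$ and $E_n$-monoidal when $n\ge1$, with
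\[
\QCoh_{\pi}(\X)_{\ell}\ten_{R[\hbar]/\hbar^{\ell}}R\simeq \QCoh(\X).
\]
\end{theorem*}

These categories are glued from modules over the quantised algebras of functions on formally \'etale charts. There are no hypotheses on stabilisers, quasi-compactness or compact generation. For $n=0$ we show that \emph{every} curved quantisation in the sense of \cite{P4} is realised by a genuine deformation (Theorem \ref{mainthm}). Perfectness of the cotangent complex is used only to obtain a curved quantisation from \cite{P4}, and Mathieu's examples \cite{Ma} show that it cannot simply be dropped.

It is essential to allow all quasi-coherent complexes:

\begin{proposition*}[\ref{perfprop}]
The smooth stack $B\bG_m\times B^2\bG_a$ has a $0$-shifted Poisson structure such that, for every quantisation, the perfect complexes which lift to first order generate a proper thick subcategory of $\Perf$.
\end{proposition*}

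We also prove a converse, which extends the classification of algebroid deformations of smooth varieties to Artin stacks. Its boundedness hypothesis holds for all quasi-smooth stacks, and so for all LCI stacks.

\begin{theorem*}[\ref{classthm}]
Let $\X$ be a quasi-compact derived Artin stack with affine diagonal and homologically bounded structure sheaf, locally of finite presentation over a field of characteristic $0$. Then algebroid deformations of $\X$ form the formal moduli problem governed by the DGLA of polyvectors
\[
\bigoplus_{p\ge 0}\mathbf{R}\Gamma(\X,\Sym^p(\mathbb{T}_{\X}[-1]))[1].
\]
\end{theorem*}

Curvature appears in \cite{P4} because the charts are modelled on relative de Rham algebras $\Omega^{\bullet}_{U/\X}$, which have elements of cohomological degree $2$. We pass to their Koszul duals, the rings $\cD_{U/\X}$ of relative differential operators. These are connective even for higher stacks, and as in \cite{GLV} and \cite[\S 16.6]{SAG}, connectivity leaves no room for curvature. The free $\cD_{U/\X}$-module has infinite rank on $U$, so it is not seen by perfect complexes. It is also not preserved by changes of chart, so we use it only to verify a property of a category of twisted complexes, which is strictly functorial.

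We work only in the algebraic setting, and not in the smooth and analytic settings also covered by \cite{P4}. The classification is less general than the existence theorem; see Remark \ref{limitrmk}.

\subsection*{Notation and terminology}

We fix a field $k$ of characteristic $0$ and a $k$-CDGA $R$ in non-negative chain degrees. Complexes are graded homologically, $[1]$ raises degrees by one, and connective means having no homology in negative degrees. Limits, colimits and relative tensor products are derived, unless we are describing a strict model. Strictly unital $A_\infty$-categories are regarded as linear $\infty$-categories by functorial rectification.

The letter $\Lambda$ denotes a finite-dimensional local $k$-CDGA in non-negative degrees, with maximal ideal $\m$ and residue field $k$. We write $\PrL_S$ for the $\infty$-category of presentable stable $S$-linear $\infty$-categories and colimit-preserving functors. For $\cA\in\PrL_R$, the space $\Def_{\cA}(\Lambda)$ of \emph{deformations} consists of $\cB\in \PrL_{R\ten\Lambda}$ with an equivalence $\cB\ten_{\Lambda}k\simeq\cA$.

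We write $\Omega_q$ for the polynomial forms on the $q$-simplex. The Maurer--Cartan space of a nilpotent DGLA $L$ is $\mmc(L)_q=\MC(L\ten\Omega_q)$.

\tableofcontents

\section{Crystals on stacky derived affines}

\subsection{Rings of differential operators}

Let $\cF$ be the $\infty$-category of $R$-modules with a complete decreasing $\mathbb{Z}$-indexed filtration $F$, under the completed tensor product. The functor $\gr$ on $\cF$ is conservative and symmetric monoidal, and it commutes with colimits and internal Homs \cite{GP}. We say that $E$ has weights $\ge w$ if $\gr^iE\simeq0$ for $i<w$, and we set
\[
F^i(E(c)):=F^{i-c}E,\qquad |E|:=\colim_c F^{-c}E.
\]
For modules over an algebra in $\cF$, we write $\cHom$ for the filtered mapping complex and $\Hom=F^0\cHom$.

\begin{definition}
Following \cite{P2}, a \emph{stacky CDGA} is a commutative $R$-algebra $A=(A^0\to A^1\to\cdots)$ in cochain complexes of chain complexes. We regard it as an algebra in $\cF$ with $F^iA=\Tot^{\Pi}A^{\ge i}$, so that $\gr^iA=A^i[-i]$. We call $A$ \emph{admissible} if $A^0$ is connective and each $A^i$ is, in the derived category, a retract of a finite sum of copies of $A^0$.

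A \emph{crystal} is an $A$-module $M$ in $\cF$ for which $\gr^0M\ten_{A^0}\gr A\to\gr M$ is an equivalence. Crystals form a full subcategory $\Crys(A)$. We write $GM:=\gr^0M$, and call $M$ connective if $GM$ is.
\end{definition}

If $M$ is a crystal and $N$ is any $A$-module, then $\gr^i\cHom_A(M,N)\simeq\Hom_{A^0}(GM,\gr^iN)$. Hence
\begin{equation}\label{shifteq}
\Hom_A(M,N)\xrightarrow{\ \sim\ }\Hom_A(M,N(c))\qquad\text{if $c\ge0$ and $N$ has weights $\ge 0$.}
\end{equation}

The following is a variant of \cite[Theorem 3.2.1]{TV}, which treats derived foliations.

\begin{proposition}\label{koszulprop}
For $A$ admissible, let $\cE:=\cHom_A(A^0,A^0)$ and $\cD_A:=|\cE|$. Then $\cD_A$ is connective, and $G$ lifts to an equivalence from $\Crys(A)$ to the $\infty$-category $\Mod(\cD_A)$ of left $\cD_A$-modules.
\end{proposition}
\begin{proof}
The algebra $\gr\,\cE$ is the weightwise $A^0$-linear dual of the bar construction $C=A^0\ten_{\gr A}A^0$. The weight $j$ part of $C$ is a finite extension of the modules
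\[
(A^{i_1}\ten_{A^0}\cdots\ten_{A^0}A^{i_r})[r-j],\qquad i_1+\cdots+i_r=j,\quad i_t\ge1.
\]
Since $r\le j$, their duals are perfect and connective. Thus $\cE$ has weights $\le0$, and $\cD_A$ is connective.

The functor $\Phi=-\ten_AA^0$, from $A$-modules to $\cE$-modules in $\cF$, has right adjoint $\Psi=\cHom_{\cE}(A^0,-)$. It sends a crystal $M$ to $GM$, placed in weight $0$. Conversely, let $E$ be an $\cE$-module concentrated in weight $0$. Then $\gr\,\cE$ acts on $\gr E$ through its augmentation to $A^0$. As $C$ is weightwise perfect, $\gr\Psi E$ is the tensor product of $E$ with the cobar construction of $C$, and that cobar construction is $\gr A$. So $\Psi E$ is a crystal and the counit $\Phi\Psi E\to E$ is an equivalence. Since $\Phi$ is conservative on crystals, it identifies them with $\cE$-modules concentrated in weight $0$.

On objects of weights $\le 0$, the functor $|-|$ is symmetric monoidal, and its right adjoint is the fully faithful functor placing a complex in weight $0$. Therefore these modules are the same as $|\cE|$-modules.
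\end{proof}

We write $P_A$ for the crystal corresponding to the free module of rank one. It is a compact generator of $\Crys(A)$ which corepresents $G$, and $\End(P_A)\simeq\cD_A^{\mathrm{op}}$.

\begin{example}\label{DRex}
Let $U\to\X$ be a smooth map from a derived affine scheme to a derived Artin $1$-stack, and let $A=\Omega^{\bullet}_{U/\X}$. Then $\gr^{-j}\cE\simeq\Sym^jT_{U/\X}$, and $\cD_A$ is the ring of relative differential operators. For $\X=[U/H]$ this is $O(U)\rtimes\mathrm{U}(\mathrm{Lie}\,H)$.
\end{example}

\subsection{Descent}\label{descentsn}

Let $\X$ be a derived Artin $N$-stack over $R$. We recall the charts used to define Poisson structures in \cite[\S 3]{P2} and \cite[\S 3.5]{P4}. Fix a resolution $X_{\bullet}$ of $\X$ by a Reedy fibrant derived Artin hypergroupoid \cite{P1}, with $O(X_\bullet)$ in non-negative chain degrees. Then $\QCoh(\X)\simeq\lim_j\Mod(O(X_j))$. Let $D^*$ be the left adjoint of the denormalisation functor $D$ from stacky CDGAs to cosimplicial CDGAs, and put
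\[
A^{(j)}:=D^*O(X^{\Delta^j}).
\]
This is a cosimplicial diagram of cofibrant stacky CDGAs with homotopy formally \'etale structure maps, and $A^{(j),0}=O(X_j)$.

If $\X$ is not strongly quasi-compact, then $X_j$ is a disjoint union of derived affines and $A^{(j)}$ is a family of stacky CDGAs. All local constructions are then applied to each member of the family, and we suppress this from the notation.

Each $A=A^{(j)}$ is admissible. Indeed, the modules $(\Omega^1_A\ten_AA^0)^r$ for $r>0$ are finitely generated and projective, because the partial matching maps are smooth \cite[\S 3.5]{P4}. Filtering $A$ by powers of $A^{>0}$ gives the graded symmetric algebra on these modules.

The next two results extend to all quasi-coherent complexes the descent arguments of \cite[\S 3]{P2} and \cite[\S 3]{P3}.

\begin{lemma}\label{contractlemma}
For $m>0$, the identity map of the cosimplicial $O(X_\bullet)$-module $A^{(\bullet),m}$ is homotopic to zero through an $O(X_\bullet)$-linear cosimplicial homotopy.
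\end{lemma}
\begin{proof}
For a cosimplicial CDGA $B$, write $\mathsf{N}B$ for its normalisation, the intersection of the kernels of the codegeneracies. The algebra $D^*B$ is obtained from $\Sym(\mathsf{N}B)$ by identifying the units, and by identifying the product in $\mathsf{N}B$ of each $x\in\mathsf{N}(B\ten B)$ with the image of $x$ under the shuffle map to $\mathsf{N}B\ten\mathsf{N}B$. The shuffle map involves only codegeneracies. So once we forget the cochain differential, $D^*$ is functorial for all levelwise algebra maps commuting with codegeneracies.

For $\phi\colon[j]\to[1]$, consider the order-preserving map
\[
h_{\phi}\colon[i]\times[j]\to[i]\times[j],\qquad (a,b)\mapsto(\phi(b)a,b).
\]
It is natural for surjections in $[i]$, and it acts on $(X^{\Delta^j})_i=X(\Delta^i\times\Delta^j)$. It therefore induces an endomorphism of the graded algebra underlying $A^{(j)}$, which is the identity in cochain degree $0$. For $\theta\colon[j']\to[j]$ we have $(1\times\theta)h_{\phi\theta}=h_{\phi}(1\times\theta)$, so these endomorphisms form a cosimplicial homotopy. When $\phi=1$ we get the identity. When $\phi=0$, the map factors through the constant cosimplicial algebra $O(X_j)$, so it vanishes in positive cochain degrees.
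\end{proof}

\begin{proposition}\label{descentprop}
The functors $G$ induce a symmetric monoidal equivalence
\[
\lim_j\Crys(A^{(j)})\simeq\QCoh(\X).
\]
\end{proposition}
\begin{proof}
The mapping complex between objects $M,N$ on the left has a complete filtration with graded pieces
\[
\lim_j\Hom_{O(X_j)}(GM_j,GN_j\ten_{O(X_j)}A^{(j),m})[-m],\qquad m\ge0.
\]
Since the homotopy of Lemma \ref{contractlemma} is linear, it contracts these for $m>0$. This proves full faithfulness.

Now take $E\in\QCoh(\X)$. The maps $X\to X^{\Delta^i}$ are simplicial homotopy equivalences, so $E$ extends to a homotopy Cartesian module on the bisimplicial scheme $X(\Delta^i\times\Delta^j)$. Extend scalars along the unit $O(X^{\Delta^j})\to DA^{(j)}$, and choose a strict model $E^{i,j}$ for the result. The Alexander--Whitney product makes $\mathsf{N}E^{\bullet,j}$ a module over $\mathsf{N}DA^{(j)}=A^{(j)}$, naturally in $j$.

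The vertex $0\in[i]$ gives equivalences $E^{0,j}\ten_{O(X_j)}D^iA^{(j)}\to E^{i,j}$ which commute with codegeneracies. They induce equivalences $E^{0,j}\ten_{O(X_j)}A^{(j),i}\to\mathsf{N}^iE^{\bullet,j}$. Thus the modules $\mathsf{N}E^{\bullet,j}$ are crystals, with image $E|_{X_j}$ under $G$. They are compatible under base change because $G$ is conservative.
\end{proof}

\section{Uncurved quantisations}

\subsection{Recognising deformations}

In this subsection $\cD$ is a connective associative $R$-algebra, $\cA=\Mod(\cD)$, and $P\in\cA$ is the free module of rank one.

\begin{definition}
An \emph{algebroid deformation} of $\cA$ is a deformation equivalent to $\Mod(\cD_\Lambda)$ for some $R\ten\Lambda$-algebra $\cD_{\Lambda}$ with $\cD_\Lambda\ten_{\Lambda}k\simeq\cD$. The algebra $\cD_\Lambda$ is not part of the data, so these form a union of components $\Defa_{\cA}(\Lambda)\subset\Def_{\cA}(\Lambda)$.
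\end{definition}

\begin{lemma}\label{recoglemma}
Let $\cT$ be a locally small stable $R\ten\Lambda$-linear $\infty$-category with small coproducts, and let $\rho\colon\cT\to\cA$ be a linear functor preserving coproducts. Assume the following.
\begin{enumerate}
\item[(a)] The complexes $\cT(M,N)$ carry natural finite filtrations, compatible with the $\m$-adic filtration of $\Lambda$. The functor $\rho$ identifies $\gr^0\cT(M,N)$ with $\cA(\rho M,\rho N)$, and the map $\gr^0\cT(M,N)\ten_k\gr\Lambda\to\gr\cT(M,N)$ is an equivalence.
\item[(b)] There is an object $\tilde{P}$ with $\rho\tilde{P}\simeq P$.
\end{enumerate}
Let $\cT^{\circ}$ be the localising subcategory generated by the objects $M$ with $\rho M$ connective. Then $\tilde P$ is a compact generator of $\cT^\circ$, and $\rho$ makes $\cT^{\circ}$ an algebroid deformation of $\cA$.
\end{lemma}
\begin{proof}
By (a), the functor $\cT(\tilde{P},-)$ is a finite extension of functors preserving coproducts, so $\tilde P$ is compact. It also follows from (a) that $\cT(\tilde{P},M)$ is connective whenever $\rho M$ is. In particular $\cD_\Lambda:=\End(\tilde{P})^{\mathrm{op}}$ is connective. The localising subcategory generated by $\tilde{P}$ is $\Mod(\cD_\Lambda)$.

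Suppose that $\rho M$ is connective, and let $C$ be the cone of $\tilde{P}\ten_{\cD_\Lambda}\cT(\tilde{P},M)\to M$. Then $\cT(\tilde{P},C)\simeq0$. The source of this map is built from non-negative shifts of $\tilde{P}$, so $\rho C$ is connective. If $\rho C\not\simeq0$, let $d$ be the lowest degree in which it has homology. No graded piece of $\cT(\tilde{P},C)$ has homology below degree $d$, so $H_d\cT(\tilde{P},C)$ surjects onto $H_d(\rho C)\neq0$. This is a contradiction. Hence $\rho C\simeq0$, and then $\cT(C,C)\simeq0$ by (a). Thus $\cT^{\circ}=\Mod(\cD_\Lambda)$.

Finally, filter the bar complex computing $\cD_\Lambda\ten_\Lambda k$. By (a) its associated graded is $\cD$, in filtration degree $0$, so $F^1\simeq F^i$ for all $i\ge1$. Each term $\cD_\Lambda\ten\m^{\ten s}$ has a finite filtration with connective steps, and occurs with a shift by $s$. The connectivity of $F^i$ therefore tends to infinity with $i$. So $F^1\simeq0$ and $\cD_\Lambda\ten_\Lambda k\simeq\cD$.
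\end{proof}

\begin{remark}\label{recogrmk}
Let $\cT\to\cT'$ be a coproduct-preserving functor between two such categories, linear over $\Lambda\to\Lambda'$ and lying over a functor $\cA\to\cA'$ which preserves connective objects. It sends $\cT^\circ$ to $\cT'^{\circ}$. If $\cA\to\cA'$ is an equivalence taking $P$ to $P'$, then $\cT^\circ\ten_{\Lambda}\Lambda'\simeq\cT'^\circ$. Indeed, the map $\cD_\Lambda\ten_\Lambda\Lambda'\to\cD'_{\Lambda'}$ becomes an equivalence after applying $-\ten_{\Lambda'}k$, which is conservative.
\end{remark}

\subsection{Twisted complexes}

For a stacky CDGA $A$ and an $A$-module $N$ in double complexes, let $\hHom_R(A^{\ten r},N)$ be the total complex of maps which lower cochain degree by a bounded amount and may raise it arbitrarily, as in \cite[\S 3.1]{P4}. Let $\CC_{\oplus}(A,N)$ be the normalised Hochschild complex formed from these, with a direct sum over $r \ge 0$. We set
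\[
\h(A):=\CC_\oplus(A,A)[1],
\]
a DGLA under the Gerstenhaber bracket. An element $\mu\in\MC(\h(A)\ten\m)$ deforms the differential and product of $A\ten\Lambda$ to a strictly unital curved $A_\infty$ structure $\{m_r\}_{r\ge0}$, with only finitely many $m_r$ non-zero.

For graded $k$-vector spaces $V,W$ of any dimension, put
\[
H(V,W):=\prod_{i\ge0}\Hom_k(V,W\ten A^i)[-i].
\]
We extend $m_r$ to the spaces $H(V,W)\ten\Lambda$ by matrix multiplication. This is well defined because $m_r$ lowers cochain degree by a bounded amount, so only finitely many components of the inputs contribute to each component of the output.

\begin{definition}
A \emph{twisted complex} over $(A,\mu)$ is a pair $(V,\alpha)$, with $\alpha\in H(V,V)\ten\Lambda$ of degree $-1$, such that
\[
\sum_{r\ge0}m_r(\alpha,\ldots,\alpha)=0
\]
and such that the resulting dg $A^0$-module $V\ten A^0$, obtained by reducing modulo $\m$ and $A^{>0}$, is homotopically projective. Twisted complexes form an uncurved strictly unital $A_\infty$-category $\Tw(A,\mu)$, with morphisms $H(V,W)\ten\Lambda$ and operations
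\begin{equation}\label{inserteq}
(a_1,\ldots,a_r)\mapsto\sum\pm m(\alpha,\ldots,\alpha,a_1,\alpha,\ldots,\alpha,a_r,\alpha,\ldots,\alpha).
\end{equation}
Here we insert any number of copies of the twisting element of the appropriate object, with the signs of the bar construction. We write $\Tw(A)$ when $\Lambda=k$.
\end{definition}

This way of extending Hochschild cochains to twisted complexes is that of \cite{Lo}. The category $\Tw(A,\mu)$ has shifts, cones given by triangular matrices, and small coproducts given by diagonal matrices. The following lemma is proved by the method of \cite{Bl}.

\begin{lemma}\label{twlemma}
The functor $(V,\alpha)\mapsto(\prod_iV\ten A^i[-i],\,d+\alpha)$ is an equivalence $\Tw(A)\simeq\Crys(A)$, natural in $A$.
\end{lemma}
\begin{proof}
The map from $H(V,W)$ to the derived filtered mapping complex is an equivalence on $\gr$, because $V\ten A^0$ is homotopically projective. So the functor is fully faithful.

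Represent a crystal by a complete filtered dg module $M=F^0M$, and choose a semi-free resolution $V\ten A^0\to GM$. Suppose that we have $\alpha$ and $f\colon V\to M$ such that, modulo $F^i$, the Maurer--Cartan equation holds and the $A$-linear extension of $f$ is a chain map. The two errors modulo $F^{i+1}$ form a cycle in the cone of
\[
\Hom_{A^0}(V\ten A^0,V\ten\gr^iA)\to\Hom_{A^0}(V\ten A^0,\gr^iM).
\]
This cone is acyclic since $M$ is a crystal, so we can correct $\alpha$ and $f$ by terms in $F^i$. In the limit we obtain a twisted complex and a map to $M$ which is an equivalence on $\gr$.
\end{proof}

\begin{proposition}\label{localprop}
If $A$ is admissible and $\mu\in\MC(\h(A)\ten\m)$, then $\Crys(A,\mu):=\Tw(A,\mu)^{\circ}$ is an algebroid deformation of $\Crys(A)$. It is functorial for morphisms of stacky CDGAs which intertwine the Maurer--Cartan elements. It sends levelwise quasi-isomorphisms to equivalences, and it commutes with base change in $\Lambda$.
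\end{proposition}
\begin{proof}
We apply Lemma \ref{recoglemma} to the reduction functor $\Tw(A,\mu)\to\Tw(A)\simeq\Mod(\cD_A)$. The filtrations $H(V,W)\ten\m^i$ give (a).

For (b), represent $P_A$ by a twisted complex $(V,\alpha)$. The obstruction to lifting a solution of the Maurer--Cartan equation from $\Lambda/\m^i$ to $\Lambda/\m^{i+1}$ lies in
\[
H_{-2}(\End(P_A)\ten\m^i/\m^{i+1}).
\]
This group vanishes by Proposition \ref{koszulprop}, so $P_A$ lifts to $\Lambda$.

The category $\Tw(A,\mu)$ is strictly functorial in $(A,\Lambda,\mu)$, and extension of scalars preserves connective crystals. The remaining claims follow from Remark \ref{recogrmk}.
\end{proof}

\begin{remark}
The subcategory $\Tw^\circ$ is needed even for $A=k$ and $\mu=0$. Over $\Lambda=k[\hbar]/\hbar^2$, the acyclic complex $\cdots\to\Lambda\xrightarrow{\hbar}\Lambda\xrightarrow{\hbar}\cdots$ is a non-zero object of $\Tw$, whereas $\Tw^\circ$ is the derived category of $\Lambda$.
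\end{remark}

\subsection{Global quantisations}\label{globalsn}

We recall how Hochschild complexes are glued in \cite[\S\S 2.4.3, 3.2, 3.5]{P4}. Let $\cC$ be the category of cofibrant admissible stacky CDGAs $A$ with $(\Omega^1_A\ten_AA^0)^r$ acyclic for $r\gg0$, and surjective homotopy formally \'etale morphisms. Let $L\cC$ be its localisation at levelwise quasi-isomorphisms. This contains all homotopy formally \'etale morphisms, so $A^{(\bullet)}$ is a cosimplicial object of $L\cC$.

For a string $S=(A_0\to\cdots\to A_m)$ in $\cC$, let $\h(S)\subset\prod_t\h(A_t)$ be the DGLA of tuples of cochains intertwined by the maps of $S$. The projection $\h(S)\to\h(A_0)$ is a quasi-isomorphism, and these spans make $\h$ an $\infty$-functor on $L\cC$. The same procedure applies to polyvectors. We set
\[
\h(\X):=\lim_j\h(A^{(j)}),\qquad \Pol(\X,0):=\lim_j\bigoplus_{p\ge0}\hHom_{A^{(j)}}(\Omega^p_{A^{(j)}},A^{(j)})[-p].
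\]
By \cite{Hi1} we have $\mmc(\h(\X)\ten\m)\simeq\lim_j\mmc(\h(A^{(j)})\ten\m)$.

\begin{definition}
An \emph{algebroid deformation of $\X$} is a lift to $\PrL_{R\ten\Lambda}$ of the cosimplicial object $j\mapsto\Crys(A^{(j)})$ of $\PrL_R$ which is an algebroid deformation in each level. We write $\Defa_{\X}(\Lambda)$ for the space of these.
\end{definition}

Thus an algebroid deformation deforms the rings of relative differential operators on the charts, together with the transfer bimodules between them. For a scheme with an open cover these rings are just rings of functions, and we recover the algebroids of \cite{Ko}.

\begin{theorem}\label{mainthm}
For any derived Artin $N$-stack $\X$ over $R$, there are maps
\[
\mmc(\h(\X)\ten\m)\longrightarrow\Defa_{\X}(\Lambda)\xrightarrow{\ \lim\ }\Def_{\QCoh(\X)}(\Lambda),
\]
natural in $\Lambda$. The first sends $\mu$ to a diagram with terms $\Crys(A^{(j)},\mu_j)$, where $\mu_j$ is the restriction of $\mu$ to $A^{(j)}$.
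\end{theorem}
\begin{proof}
Let $\cM'\to L\cC$ be the left fibration classified by $A\mapsto\mmc(\h(A)\ten\m)$, and let $\cM$ be its pullback to $\cC$. By construction, $\cM$ is presented by the bisimplicial set
\[
(m,q)\mapsto\coprod_{S\colon[m]\to\cC}\MC(\h(S)\ten\m\ten\Omega_q).
\]
For fixed $q$, this is the nerve of an ordinary category $\cM_q$. Its objects are pairs $(A,\mu)$ with $\mu\in\MC(\h(A)\ten\m\ten\Omega_q)$, and its morphisms are the maps in $\cC$ intertwining these elements. Hence $\cM\simeq\colim_q\cM_q$, which is the localisation of the Grothendieck construction $\int_q\cM_q$ at its coCartesian arrows. In turn, $\cM'$ is the localisation of $\cM$ at the arrows over levelwise quasi-isomorphisms \cite[Proposition 2.1.4]{Hi3}.

Place $\Omega_q$ in cochain degree $0$. Then $A\ten\Omega_q$ is admissible, and $\mu$ extends $\Omega_q$-multilinearly to a Maurer--Cartan element for it. Proposition \ref{localprop} gives a functor
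\[
\textstyle\int_q\cM_q\to\PrL_{R\ten\Lambda},\qquad(q,A,\mu)\mapsto\Crys(A\ten\Omega_q,\mu).
\]
Both classes of arrows above induce levelwise quasi-isomorphisms on $A\ten\Omega_q$, so this functor factors through $\cM'$. The maps $A\to A\ten\Omega_q$ identify its reduction modulo $\m$ with the pullback of the functor $\Crys$ on $L\cC$.

A point of $\mmc(\h(\X)\ten\m)$ is a lift of the diagram $A^{(\bullet)}$ to $\cM'$. Composing with our functor gives the first map. We may let $\Lambda$ vary in the Grothendieck construction, so the last clause of Proposition \ref{localprop} gives naturality.

For the second map, note that $\cB\ten_\Lambda\Lambda'$ is the category of $\Lambda'$-modules in $\cB$ \cite[Theorem 4.8.4.6]{HA}. Base change therefore commutes with limits in $\PrL_{R\ten\Lambda}$. For $\cB^\bullet\in\Defa_{\X}(\Lambda)$, Proposition \ref{descentprop} now gives
\[
(\lim_j\cB^j)\ten_\Lambda k\simeq\lim_j\Crys(A^{(j)})\simeq\QCoh(\X).\qedhere
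\]
\end{proof}

Write $\tau$ for good truncation in the Hochschild direction. The space $Q\cP(\X,0)$ of curved quantisations in \cite{P3,P4} is the limit over $j$ of the Maurer--Cartan spaces of the pro-nilpotent DGLAs $\prod_{p\ge2}\hbar^{p-1}\tau_p\h(A^{(j)})$. Those papers use unnormalised cochains or polydifferential operators, which give filtered quasi-isomorphic DGLAs, also for strings. The HKR isomorphism identifies $\gr^\tau_p$ with $p$-vectors, and so gives a classical limit map to the space $\cP(\X,0)$ of Poisson structures.

\begin{theorem}[{Pridham, \cite[\S 3.5]{P4}}]\label{pridhamthm}
If $\X$ has perfect cotangent complex, then an even Drinfeld associator determines a quasi-isomorphism of DGLAs $\h(\X)\simeq\Pol(\X,0)[1]$, and a section $\cP(\X,0)\to Q\cP(\X,0)$ of the classical limit map.
\end{theorem}

\begin{corollary}\label{maincor}
Let $\X$ be a derived Artin $N$-stack over $R$ with perfect cotangent complex. An even associator determines a map
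\[
\cP(\X,0)\to\lim_{\ell}\Def_{\QCoh(\X)}(k[\hbar]/\hbar^{\ell}),\qquad \pi\mapsto\{\QCoh_\pi(\X)_\ell\}_\ell.
\]
Here $\QCoh_\pi(\X)_\ell=\lim_j\Crys(A^{(j)},\mu_j\bmod\hbar^\ell)$, for $\mu$ the curved quantisation of $\pi$.
\end{corollary}
\begin{proof}
Reduction modulo $\hbar^\ell$ maps $Q\cP(\X,0)$ to $\mmc(\h(\X)\ten\hbar k[\hbar]/\hbar^\ell)$, compatibly in $\ell$. Now combine Theorems \ref{pridhamthm} and \ref{mainthm}.
\end{proof}

\subsection{Positive shifts}

For $n\ge1$, an $n$-shifted Poisson structure on $A$ is a sequence of multiderivations $\pi_p\in\hHom_R(A^{\ten p},A)$, for $p\ge2$, forming a shifted $L_\infty$ structure. The space $\cP(\X,n)$ is glued from these as in \S\ref{globalsn}. We quantise the algebras by formality of $E_{n+1}$, as in \cite[\S 3.5]{CPTVV}. In order to stay within $\cF$ we give $\hbar$ a large weight; a parameter of positive weight is also used in \cite{FGK}.

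\begin{theorem}\label{posthm}
Let $\X$ be any derived Artin $N$-stack over $R$, and let $n\ge1$. A formality equivalence for the unital operad $E_{n+1}$ associates to each $\pi\in\cP(\X,n)$ a compatible system of $E_n$-monoidal deformations $\QCoh_\pi(\X)_\ell$ of $\QCoh(\X)$ over $k[\hbar]/\hbar^\ell$. On charts, these are categories of modules over the $E_{n+1}$-algebras corresponding to the brackets $\hbar^{p-1}\pi_p$.
\end{theorem}
\begin{proof}
Fix $\Lambda=k[\hbar]/\hbar^\ell$, and first consider a Poisson structure on a single admissible $A$. Choose $c\ge1$ such that $\pi_p$ lowers cochain degree by at most $c(p-1)$ for all $p\le\ell$. Let $\Lambda_c$ be $\Lambda$, filtered by giving $\hbar$ weight $c$.

The operations $\hbar^{p-1}\pi_p$ preserve the filtration on $A\ten\Lambda_c$. They make it an algebra over the operad $\widehat{P}_{n+1}$ of \cite{Me}, which is quasi-isomorphic to $P_{n+1}$. Formality \cite{Fr,FW} turns it into an $E_{n+1}$-algebra $B$ over $\Lambda_c$ in $\cF$. All of these operads have $H_0$ equal to the commutative operad, and the brackets vanish modulo $\hbar$, so $B\ten_{\Lambda_c}k\simeq A$.

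Let $\cT$ consist of the $B$-modules $M$ of weights $\ge0$ for which $\rho M:=M\ten_{\Lambda_c}k$ is a crystal. It is linear over $\Lambda=F^0\Lambda_c$ and closed under colimits. For $N\in\cT$, the modules $N\ten_{\Lambda_c}\hbar^s\Lambda_c$ filter $N$, with quotients $(\rho N)(cs)$. By \eqref{shifteq}, the induced filtration of $\cT(M,N)$ satisfies condition (a) of Lemma \ref{recoglemma}.

For (b), suppose that $P=P_A$ has been lifted to a module $M$ of weights $\ge0$ over $B\ten_{\Lambda_c}\Lambda_c/\hbar^s$, with $1 \le s<\ell$. There is a homotopy pullback of filtered CDGAs
\[
\Lambda_c/\hbar^{s+1}\simeq(\Lambda_c/\hbar^s)\times_{\Lambda'}k,\qquad\Lambda':=k\oplus k(cs)[1].
\]
The base change $M'$ of $M$ to $\Lambda'$ is a module over $A\ten\Lambda'$. As an $A$-module it is an extension of $P$ by $P(cs)[1]$. This extension splits, because \eqref{shifteq} and Proposition \ref{koszulprop} give $H_{-2}\Hom_A(P,P(cs))=0$. Hence $M'\simeq P\ten\Lambda'$, and we may form $\tilde{M}:=M\times_{M'}P$ over $\Lambda_c/\hbar^{s+1}$.

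Let $C$ and $C_0$ be the cones of the natural maps from the base changes of $\tilde{M}$ to $M$ and to $P$. Both have weights $\ge0$. Since $\tilde{M}$ is also the pullback of its own base changes, $C\oplus C_0\to C_0\ten\Lambda'$ is an equivalence. Thus
\[
C\simeq C_0(cs)[1]\ \text{ in }\cF,\qquad C_0\simeq C\ten_{\Lambda_c/\hbar^s}k.
\]
If $C$ has weights $\ge w$, then so does $C_0$, and then $C$ has weights $\ge w+cs$. So both cones vanish, and $\tilde M$ lifts $M$. This proves (b) by induction.

Objects with connective reduction include $B$ and are closed under $\ten_B$. Therefore $\cT^\circ$ is an $E_n$-monoidal algebroid deformation of $\Crys(A)$. By Remark \ref{recogrmk}, it is unchanged by levelwise quasi-isomorphisms and by base change along $\Lambda_c\to\Lambda_{c+1}$, and it is compatible with lowering $\ell$.

Now form $\int_q\cM_q$ as in the proof of Theorem \ref{mainthm}, using Poisson structures in place of the elements $\mu$. It is the increasing union of the full subcategories on which a given $c$ can be used. Our construction, applied to $A\ten\Omega_q$, defines compatible functors on these subcategories, and hence a functor on their union. The rest of that proof applies without change, since the equivalence of Proposition \ref{descentprop} is symmetric monoidal.
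\end{proof}

\subsection{Curvature on perfect complexes}

\begin{proposition}\label{perfprop}
Let $R=k$ and $\X=B\bG_m\times B^2\bG_a$. There is a $0$-shifted Poisson structure $\pi$ on $\X$ with the following property. For every $\mu\in Q\cP(\X,0)$ over $\pi$, some line bundle lies outside the thick subcategory generated by the objects which lift to the deformation of $\QCoh(\X)$ defined by $\mu\bmod\hbar^2$.

In particular, no subcategory of that deformation deforms $\Perf(\X)$, even up to Morita equivalence.
\end{proposition}
\begin{proof}
Use the product of the standard simplicial resolutions. Its charts are tensor products of charts for the two factors. Polyvectors on $B\bG_m$ with coefficients in functions on $B^2\bG_a$ therefore give a weight-graded DGLA mapping to polyvectors on $\X$. Before shifting, its cohomology is $k[e,u]$. Here $e$ spans the Lie algebra of $\bG_m$ and has weight $1$ and degree $0$, while $u\in H^2(B^2\bG_a,\cO)$ has weight $0$. The obstructions to extending the bivector $ue^2$ to a Poisson structure lie in cohomological degree $3$, so they vanish. Let $\pi$ be such an extension.

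The chart $A^{(0)}$ is levelwise quasi-isomorphic to $A=k[\theta,u]$, with $\theta$ and $u$ in cochain degrees $1$ and $2$ and with zero differentials. As $A$ is a free graded algebra, we may compute with it in place of $A^{(0)}$. Up to a non-zero scalar, the bivector of $\pi$ restricts to $u\partial_\theta^2$.

The coefficient of $\hbar$ in the restriction of $\mu$ is a cocycle $f_0+f_1+f_2$, with $f_r$ of arity $r$. The graded antisymmetrisation of $f_2$ is the bivector of $\pi$, so $f_2(\theta,\theta)$ is a non-zero multiple of $u$. The obstruction to lifting $M=(V,\alpha)\in\Tw(A)$ to first order is
\[
\beta_M=[f_0+f_1(\alpha)+f_2(\alpha,\alpha)]\in H_{-2}\End(M).
\]
This is the arity zero part of a Hochschild cocycle on $\Tw(A)$, so it defines a natural transformation $\mathrm{id}\to[2]$. The objects on which $\beta$ is nilpotent form a thick subcategory, which contains every object that lifts.

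The line bundle of weight $w\in\mathbb{Z}$ restricts to the twisted complex $(k,w\theta)$, whose endomorphism algebra is $k[\theta,u]$. On it, $\beta$ equals $g(w)u$ for a polynomial $g$ of degree exactly $2$. So $\beta$ fails to be nilpotent for all but at most two values of $w$.
\end{proof}

\section{Classification of algebroid deformations}

In this section $R=k$. We assume that $\X$ is quasi-compact and locally of finite presentation, that its diagonal is affine, and that $\cO_{\X}$ has bounded homology. We take $X_\bullet$ to be a Reedy fibrant model for the \v{C}ech nerve of a smooth affine atlas. Then $A^{(j)}\simeq\Omega^\bullet_{X_j/\X}$ is as in Example \ref{DRex}, and it has homology in only finitely many bidegrees.

\subsection{Hochschild cohomology of crystals}

Let $A$ be one of the charts, and let $N$ be an $A$-module in non-negative cochain degrees. Write $\Nat(N)$ for the complex of $k$-linear natural transformations $M\to M\ten_AN$, where $M$ ranges over $\Crys(A)$. Both functors preserve colimits, so this is the Hochschild complex of $\End(P_A)$ with coefficients in $\Hom_A(P_A,P_A\ten_AN)$. In particular, $\Nat(A)$ is the full Hochschild complex of the category $\Crys(A)$.

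A bimodule map $A\to N(c)$ gives a natural map $M\to M\ten_AN(c)$, and by \eqref{shifteq} we may omit the twist $c \ge 0$. This defines
\[
\chi\colon\CC_\oplus(A,N)\to|\cHom_{A\ten A}(A,N)|\to\Nat(N).
\]
Computing with the bar resolution of a twisted complex $(V,\alpha)$ shows that $\chi(f)$ is obtained by inserting copies of $\alpha$ into $f$, as in \eqref{inserteq}.

\begin{lemma}\label{HHlemma}
If $N$ has homology in only finitely many bidegrees, then $\chi$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The source and target are exact in $N$ and invariant under levelwise quasi-isomorphisms. For the source this follows from the HKR filtration, whose graded pieces are $\hHom_A(\Omega^p_A,N)[-p]$. Filtering $N$ by cochain degree and then by good truncation, and shifting, we may assume that $N$ is an $H_0(A^0)$-module in bidegree $(0,0)$.

A cochain of arity $r$, supported on inputs of total cochain degree $j$ and chain degree $d\ge0$, has cohomological degree $r+d-j$. So for fixed degree and fixed $j$, only finitely many arities occur. The first map in the definition of $\chi$ is thus an isomorphism when its target is computed with the bar resolution.

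For the second map, we first forget $A^0$-linearity. Since $P_A$ corepresents $G$, the $k$-linear natural transformations $GM\to GM\ten_{A^0}N$ form the $A^0$-bimodule $GP_A\ten_{A^0}N$. By Proposition \ref{koszulprop}, this is identified with $|\cE\ten_{A^0}N|$ through the action of $\cHom_A(A^0,N)\simeq\cE\ten_{A^0}N$.

We restore $A^0$-linearity by applying $\Hom_{A^0\ten A^0}(A^0,-)$. By adjunction,
\[
\cHom_{A\ten A}(A,N)\simeq\cHom_{A\ten A^0}(A^0,N)\simeq\cHom_{A^0\ten A^0}(A^0,\cHom_A(A^0,N)),
\]
so the second map becomes
\[
\colim_c\Hom_{A^0\ten A^0}(A^0,F^{-c}\cE\ten_{A^0}N)\to\Hom_{A^0\ten A^0}(A^0,\colim_cF^{-c}\cE\ten_{A^0}N).
\]
The modules $F^{-c}\cE\ten_{A^0}N$ are discrete by Example \ref{DRex}. Since $A^0$ is finitely presented, it is almost perfect over $A^0\ten A^0$. Mapping out of it therefore commutes with filtered colimits of discrete modules.
\end{proof}

\subsection{Deformations of charts and of functors}

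\begin{proposition}\label{objprop}
For each chart $A$, with $\cA=\Crys(A)$, the map $\mmc(\h(A)\ten\m)\to\Defa_{\cA}(\Lambda)$ is an equivalence.
\end{proposition}
\begin{proof}
Represent $P_A$ by $(V,\alpha)\in\Tw(A)$, with endomorphism dg algebra $E$. Let $T(\Lambda)$ be the simplicial set of pairs $(\mu,\tilde{P})$, where $\mu\in\mmc(\h(A)\ten\m)$ and $\tilde{P}=(V,\alpha+a)$ is a twisted complex over $\mu$ lifting $P_A$. This is the Maurer--Cartan functor of an $L_\infty$-algebra whose underlying complex is the homotopy fibre of $\h(A)\to E[1]$, $f\mapsto\chi(f)_0$. Subscripts here denote arity.

Taking $\End(\tilde{P})$ maps $T$ to the Maurer--Cartan functor of the positive arity part of the Hochschild complex of $E$. The map on tangent complexes is
\[
(f,a)\mapsto\chi(f)_{\ge1}\pm[a,-],
\]
which is a quasi-isomorphism by Lemma \ref{HHlemma}. As $E$ is connective, $T(\Lambda)$ is therefore the space of deformations of the algebra $E$ \cite{Hi2}. By \cite[\S 4.8.5]{HA}, this is the space $T'(\Lambda)$ of algebroid deformations of $\cA$ equipped with a lift of $P_A$. We use here that every such lift is a free module, by Nakayama's lemma.

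We now have a commutative square
\[
\begin{array}{ccc}
T(\Lambda)&\xrightarrow{\ \sim\ }&T'(\Lambda)\\
\downarrow&&\downarrow\\
\mmc(\h(A)\ten\m)&\longrightarrow&\Defa_{\cA}(\Lambda).
\end{array}
\]
Both vertical maps are surjective on components. Their fibres over $\mu$ and over its image are connected, because $E$ is connective. Each is the classifying space of the automorphisms of $\tilde P$ which reduce to the identity. So the square is homotopy Cartesian, and the bottom map is an equivalence.
\end{proof}

Let $A\to A'$ be a structure map of $A^{(\bullet)}$, inducing $\Phi\colon\cA\to\cA'$ on crystals. Let $\Defa_\Phi(\Lambda)$ be the space of algebroid deformations of $\cA$ and $\cA'$ together with a lift of $\Phi$.

\begin{proposition}\label{arrowprop}
The forgetful map $\Defa_\Phi\to\Defa_{\cA}$ is an equivalence.
\end{proposition}
\begin{proof}
By Proposition \ref{objprop}, $\Defa_{\cA}$ and $\Defa_{\cA'}$ are formal moduli problems. The functor $\Phi$ is given by a connective bimodule, and the fibres of $\Defa_\Phi\to\Defa_{\cA}\times\Defa_{\cA'}$ are the spaces of lifts of this bimodule. Connective modules glue along pullbacks of surjections of connective rings \cite[\S 16.2]{SAG}. So $\Defa_\Phi$ is also a formal moduli problem. It is then enough to show that the fibre $Z$ of the forgetful map, over the trivial deformation, has zero tangent complex.

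The double loop space $\Omega^2Z(\Lambda)$ is the fibre of the map from infinitesimal automorphisms of $\mathrm{id}_{\cA'}$ to infinitesimal automorphisms of $\Phi$. Taking $\Lambda=k\oplus k[m]$ for all $m$, we see that the tangent complex of $Z$ is a shift of the fibre of $\End(\mathrm{id}_{\cA'})\to\End(\Phi)$.

By adjunction $\End(\Phi)\simeq\Nat(A')$, where $A'$ is viewed as an $A$-module. Lemma \ref{HHlemma} identifies our map with the restriction $\CC_\oplus(A',A')\to\CC_\oplus(A,A')$. On the graded pieces of the HKR filtration this is
\[
\hHom_{A'}(\Omega^p_{A'},A')[-p]\to\hHom_A(\Omega^p_A,A')[-p].
\]
These maps are quasi-isomorphisms because $A\to A'$ is homotopy formally \'etale \cite[\S 3.2]{P4}.
\end{proof}

\subsection{Global classification}

\begin{theorem}\label{classthm}
Let $\X$ be a quasi-compact derived Artin stack, locally of finite presentation over $k$, with affine diagonal and homologically bounded structure sheaf. An even associator determines equivalences
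\[
\mmc(\Pol(\X,0)[1]\ten\m)\simeq\mmc(\h(\X)\ten\m)\simeq\Defa_{\X}(\Lambda),
\]
natural in $\Lambda$. Moreover $\Pol(\X,0)\simeq\bigoplus_p\mathbf{R}\Gamma(\X,\Sym^p(\mathbb{T}_{\X}[-1]))$.
\end{theorem}
\begin{proof}
The first equivalence is Theorem \ref{pridhamthm}. For the second, let $\cN$ be the $\infty$-category whose objects are pairs $([j],\cB)$ with $\cB$ an algebroid deformation of $\Crys(A^{(j)})$, and whose morphisms are lifts of the cosimplicial structure functors. Then $\Defa_{\X}(\Lambda)$ is the space of sections of $\cN$ over the simplex category.

The proof of Theorem \ref{mainthm} gives a functor to $\cN$ from the pullback of $\cM'$ along $A^{(\bullet)}$. It is an equivalence on spaces of objects by Proposition \ref{objprop}. On both sides, the space of arrows with a given source over a given $[j]\to[j']$ is contractible. For $\cM'$ this holds because it is a left fibration, and for $\cN$ it is Proposition \ref{arrowprop}. So the functor is also an equivalence on spaces of arrows, and hence an equivalence. Taking sections gives the claim.

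Finally, $\mathbb{T}_{\X}[-1]$ has Tor-amplitude in non-positive homological degrees, and $\cO_{\X}$ is bounded. The complexes of $p$-vectors on the charts therefore have homology bounded above, uniformly in $p$ and $j$. So the cosimplicial limit commutes with the direct sum over $p$.
\end{proof}

Passing to the limit over the rings $k[\hbar]/\hbar^\ell$, we find that formal algebroid deformations of $\X$ correspond to Maurer--Cartan elements of $\hbar\Pol(\X,0)[1][[\hbar]]$. In particular they do not depend on the atlas, and the first-order term of the deformation in Corollary \ref{maincor}, as an algebroid deformation, determines the class of the bivector of $\pi$.

\begin{remark}\label{limitrmk}
Theorem \ref{classthm} is false as stated if the boundedness hypothesis is omitted. Let $\X$ be the spectrum of $k[x,y]$, with $x$ and $y$ in chain degrees $2$ and $1$ and with zero differential. First-order algebroid deformations are classified by the second Hochschild cohomology group. This contains all series $\sum_r\lambda_r(x\partial_y)^r\partial_y$, so it has uncountable dimension, whereas $\Pol(\X,0)$ has countable dimension. A classification for all derived Artin stacks would need a formality theorem for completed polyvectors, which we have not proved. The existence results, Corollary \ref{maincor} and Theorem \ref{posthm}, need no such restriction.
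\end{remark}

\end{document}
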